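# String homology of a submanifold from a single differential graded algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Okamoto associated a unital graded $\mathbb R$-algebra $H^{\mathrm{string}}_*(Q,K)$ with a compact oriented submanifold $K$ of an oriented manifold $Q$, and proved that it is an isotopy invariant, independent of auxiliary data. We give a short proof of this theorem in the same generality. The operations that cut a path along $K$ are commuting derivations, so a change of Thom cycle is realized by an exponential. As a result, the double limit defining the invariant is the homology of one differential graded algebra. No Morse theory is needed.

## 1 Introduction

**Convention.** Manifolds are smooth and have no boundary, coefficients are real, and $[\cdot,\cdot]$ is the graded commutator. We fix an oriented $n$-manifold $Q$, possibly non-compact, and a compact oriented submanifold $K$ of codimension $d\ge1$, possibly disconnected.

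**Backgrounds.** Cieliebak, Ekholm, Latschev and Ng [2] described the degree zero Legendrian contact homology of the unit conormal bundle of a knot by string topology. Their construction cuts a path where it meets the knot, an operation that goes back to Sullivan [12]. Okamoto [9] extended the topological side, over $\mathbb R$, to all degrees and codimensions, using the de Rham chains of Fukaya and Irie [3, 6, 7]. His algebra is a double limit
$$H^{\mathrm{string}}_*(Q,K)=\varinjlim_{a\to\infty}\ \varprojlim_{\varepsilon\to0}\ H^{<a}_*(\varepsilon,\delta).\tag{1.1}$$
Here $a$ bounds the length of paths, $\varepsilon$ is the width of a tube around $K$, and $\delta$ is a chain representing the Thom class of the tube. The construction also involves a metric $g$, constants $C_0,\varepsilon_0$ and a smoothing function $\mu$.

The later papers [10, 11] study, over $\mathbb Z/2$, a related coproduct on homology and the degree zero algebra of a knot. We know of no proof of invariance for (1.1) other than the one in [9].

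**Main results.** We reprove the main theorem of [9].

**Theorem 1.1** ([9, Theorem 1.1]). *Up to isomorphism of unital graded $\mathbb R$-algebras, $H^{\mathrm{string}}_*(Q,K)$ depends neither on $(g,C_0,\varepsilon_0,\mu)$ nor on the orientation of $K$, and it is unchanged by a smooth isotopy of $K$.*

The proof goes through a description without limits. Let $(A,D_\delta)$ be the differential graded algebra obtained by fixing $\delta$ and imposing no bound on length.

**Theorem 1.2.** *For every Thom cycle $\delta$ in a tube of width at most $\varepsilon_0/(20C_0)$, there is an isomorphism of unital graded algebras $H^{\mathrm{string}}_*(Q,K)\cong H_*(A,D_\delta)$.*

There are three steps.

1. We have $D_\delta=\partial+F_\delta$, where the operators $F_\xi$ are commuting derivations. If $\partial\theta=\delta'-\delta$, then $\exp F_\theta$ is an isomorphism $(A,D_{\delta'})\to(A,D_\delta)$. This gives the transition maps of (1.1) and their composition law, which [9] obtains from two further chain theories, modeled on $[-1,1]$ and $[-1,1]^2$.
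2. The length filtrations for different $\varepsilon$ are interleaved by a factor of $2$. This removes both limits.
3. Replacing the initial part of a short path by a radial segment contracts it without increasing its length. This gives the independence of $\varepsilon_0$, and then of $g$.

Steps 2 and 3 replace the finite-dimensional approximations, the comparison with singular homology and the Morse theory of binormal chords in [9, Section 3.2].

Several ingredients are borrowed. The spaces and cutting operations are Okamoto's, as are the identities (3.2)–(3.4) below when only one chain $\xi$ is involved. We also follow [9] in slowing paths down, in comparing two metrics in both directions, and in the final arguments for orientations and isotopies. All of these are proved here. The exponential is the usual gauge action on Maurer–Cartan elements [4], and the contraction is a variant of classical curve shortening [8, §16].

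Beyond the formalism of de Rham chains, we use the Thom isomorphism and the isotopy extension theorem. The computations in [9, Theorems 1.2 and 1.3] are separate results and are not treated here.

**Organization of paper.** Section 2 recalls de Rham chains. Section 3 constructs the contraction and the derivations. Section 4 constructs the limit (1.1), matches it with the definition in [9], and proves both theorems.

## 2 Differentiable spaces and de Rham chains

We use the conventions of [7, 9]. A *differentiable space* is a set $X$ with a family of maps $\varphi\colon U\to X$, called *plots*, which is closed under precomposition with submersions. The domains $U$ are oriented submanifolds of Euclidean spaces. A map is *smooth* if it takes plots to plots. Subsets and products inherit plots. The plots of a manifold $M$ are all smooth maps, and those of $M^{\mathrm{reg}}$ are the submersions.

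The space $C_p(X)$ is spanned by symbols $[U,\varphi,\omega]$, linear in $\omega\in\Omega_c^{\dim U-p}(U)$, subject to
$$[U',\varphi\circ\pi,\omega]=[U,\varphi,\pi_!\omega]$$
for submersions $\pi\colon U'\to U$. Here $\pi_!$ is integration along the fibers, with fiber directions placed first. In particular, $U$ can be shrunk to any neighborhood of $\operatorname{supp}\omega$. For $x=[U,\varphi,\omega]\in C_p(X)$ and $y=[U',\varphi',\omega']$, put
$$\partial x=(-1)^{|\omega|+1}[U,\varphi,d\omega],\qquad x\times y=(-1)^{p|\omega'|}[U\times U',\varphi\times\varphi',\omega\wedge\omega'].$$
For an oriented $n$-manifold $M$, the maps $C_{n-e}(M^{\mathrm{reg}})\to\Omega^e_c(M)$ given by $(-1)^{e(e+1)/2}\varphi_!\omega$ form an isomorphism of complexes.

Let $H\colon\mathbb R\times X\to Y$ be smooth and independent of $s\in\mathbb R$ on each of $s\le0$ and $s\ge1$. Choose a compactly supported function $\chi(s)$ equal to $1$ on $[0,1]$. Then
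$$[U,\varphi,\omega]\mapsto(-1)^{|\omega|}[\mathbb R\times U,H\circ(\mathrm{id}\times\varphi),\chi\omega]$$
is a chain homotopy between the two ends of $H$, as one sees by integrating $d\chi$ over the two half-lines. It respects any subspaces respected by $H$. Each stage of a homotopy below is understood to be made stationary near its ends.

Call a subset of $X$ *open* if it is a union of sets $\{h>0\}$ with $h\colon X\to\mathbb R$ smooth. The next lemma is a variant of [6, Lemma 4.11].

**Lemma 2.1.** *For open $Y,Z\subset X$, the map $C_*(Y)\to C_*(X)$ is injective, and*
$$C_*(Y\cup Z)=C_*(Y)+C_*(Z),\qquad C_*(Y\cap Z)=C_*(Y)\cap C_*(Z).$$

*Proof.* The formula for the union follows from a partition of unity on the domain of a plot.

Let $x=\sum_i[U_i,\varphi_i,\omega_i]\in C_*(Y)$. Finitely many sets $\{h_l>0\}\subset Y$ cover the images $\varphi_i(\operatorname{supp}\omega_i)$. By compactness, there is a smooth function $\chi$ of the $h_l$ which equals $1$ on these images and vanishes where $\max_lh_l$ is below some positive constant. By the projection formula,
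$$[U,\varphi,\omega]\mapsto[\varphi^{-1}(Y),\varphi,(\chi\circ\varphi)\omega]$$
is a well-defined linear map $C_*(X)\to C_*(Y)$. It takes the image of $x$ back to $x$, and it takes chains of $Z$ to chains of $Y\cap Z$. The remaining assertions follow. ∎

Writing $C_*(X,Y)=C_*(X)/C_*(Y)$, we obtain
$$C_*(Y\cup Z,Y)=C_*(Z,Y\cap Z).\tag{2.1}$$

## 3 Spaces of paths and operations from string topology

The *auxiliary data* are:

- a complete Riemannian metric $g$ on $Q$;
- a constant $C_0\ge1$;
- a number $\varepsilon_0>0$ such that the normal exponential map of $K$ is an open embedding on $\{|v|<\varepsilon_0\}$;
- a smooth function $\mu\colon[0,\frac32]\to[0,1]$ with $0\le\mu'\le1$, equal to $t$ near $0$ and to $1$ near $\frac32$.

A shortest path from $K$ to a point is a normal geodesic. Hence $\exp_xv$ has distance $|v|$ from $K$ for normal vectors with $|v|<\varepsilon_0$.

### 3.1 Differentiable spaces of paths

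Let $\mathcal P$ be the set of smooth paths $\gamma\colon[0,T]\to Q$, with $T>0$, that have both ends on $K$ and speed at most $C_0$. Its plots are the families for which $T^u$ and $\gamma^u(t)$ are smooth. A path is *short* if its length is less than $\varepsilon_0$.

For $m\ge0$ and $a\ge0$, let $\Sigma^a_m\subset\mathcal P^m$ consist of the tuples that have a short entry or total length less than $a$. This set is open, because length is the infimum over $c>0$ of the smooth functions $\int\sqrt{|\gamma'|^2+c}\,dt$. Define
$$A_*=\bigoplus_{m\ge0}C_{*-m(d-2)}(\mathcal P^m,\Sigma^0_m).$$
Thus $x\in C_p(\mathcal P^m)$ has degree $|x|=p+m(d-2)$ in $A$. The product $x\star y=(-1)^{md|y|}x\times y$ makes $A$ an associative algebra. Its unit is $1\in\mathbb R$, the summand $m=0$.

For $\varepsilon\le\varepsilon_0$, let $N_\varepsilon$ be the set of points at distance less than $\varepsilon/2$ from $K$. Let $S_\varepsilon$ be the set of triples $(\sigma_1,\sigma_2,\mu)$, which we call *detours*, such that:

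- $\sigma_i\colon[0,\ell_i]\to N_\varepsilon$ is smooth, has speed at most $1$, and $0<\ell_i\le\varepsilon/2$;
- $\sigma_1$ runs from some point $z$ to $K$, and $\sigma_2$ runs from $K$ to the same point $z$;
- $\mu$ is any function of the type described above.

Put $\mathrm{ev}(\sigma_1,\sigma_2,\mu)=z$. The plots of $S_\varepsilon$ are the smooth families on which $\mathrm{ev}$ is a submersion. The space used in [9] is the subspace $S^\mu_\varepsilon$ on which $\mu$ is fixed. We omit from the notation the maps on chains induced by enlarging $\varepsilon$.

The Thom isomorphism [1, §6] gives $H_c^*(N_\varepsilon)\cong H^{*-d}(K)$. The Thom class is Poincaré dual to $K$, so it is preserved by extension by zero to a larger tube. A *Thom cycle* is a cycle $\delta\in C_{n-d}(S_\varepsilon)$ such that $\mathrm{ev}_*\delta$ represents the Thom class in $H_{n-d}(N_\varepsilon^{\mathrm{reg}})=H^d_c(N_\varepsilon)$.

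### 3.2 Contracting short paths

Fix a smooth $\beta\colon\mathbb R\to[0,1]$ with $0\le\beta'\le2$, equal to $0$ near $(-\infty,0]$ and to $1$ near $[1,\infty)$.

**Lemma 3.1.** *Consider short paths $\gamma\colon[0,T]\to Q$ that start on $K$, and write $\gamma(T)=\exp_xv$ with $v$ normal and $|v|<\varepsilon_0$. There is a smooth homotopy taking each $\gamma$ to*
$$t\mapsto\exp_x\big(\beta(t/2T)\,v\big),\qquad 0\le t\le4T.$$
*It keeps the initial point on $K$, fixes the final point, and keeps the duration at most $4T$. The length, the maximal speed and the maximal distance from $K$ never exceed those of $\gamma$.*

*Proof.* First slow $\gamma$ down uniformly to $\gamma(t/4)$. Next interpolate linearly between the parametrizations $t/4$ and $T\beta(t/2T-1)$, whose derivatives lie in $[0,1]$. Finally, for $0\le s\le1$, write $\gamma(sT)=\exp_{x_s}v_s$ and take
$$t\mapsto\begin{cases}\exp_{x_s}\big(\beta(t/2T)\,v_s\big),&0\le t\le2T,\\ \gamma\big(sT+(1-s)T\beta(t/2T-1)\big),&2T\le t\le4T.\end{cases}$$
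Both pieces are constant near $t=2T$, so the family is smooth. The bounds follow from
$$|v_s|=\operatorname{dist}(\gamma(sT),K)\le\operatorname{length}\gamma|_{[0,sT]}\le T\max|\gamma'|.\qquad∎$$

If $\gamma$ also ends on $K$, the homotopy ends at a constant path.

**Lemma 3.2.** *Let $4\varepsilon\le\varepsilon_0$.*

1. *For every $\mu$, there is a Thom cycle in $S^\mu_{4\varepsilon}$.*
2. *The difference of two Thom cycles in $S_\varepsilon$ bounds in $S_{4\varepsilon}$. So does every cycle of degree $n-d+1$ in $S_\varepsilon$. The same holds with $S^\mu$ in place of $S$.*

*Proof.* Fix $\mu$. Define $\varsigma\colon N^{\mathrm{reg}}_\varepsilon\to S^\mu_{4\varepsilon}$ at $\exp_xv$ by taking $\sigma_2(t)=\exp_x(\beta(t/\varepsilon)v)$ on $[0,2\varepsilon]$ and letting $\sigma_1$ be its reverse. Then $\mathrm{ev}\circ\varsigma$ is the inclusion, so $\varsigma_*$ takes a Thom form to a Thom cycle.

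Given a detour in $S_\varepsilon$, apply Lemma 3.1 to $\sigma_2$ and to the reverse of $\sigma_1$. Then slow both paths uniformly to duration $2\varepsilon$, and move the third entry linearly to $\mu$. This homotopy preserves $\mathrm{ev}$, so it takes plots to plots. It joins the inclusion $S_\varepsilon\to S_{4\varepsilon}$ to $\varsigma\circ\mathrm{ev}$, and it respects the subspaces $S^\mu$.

Hence a cycle $\xi$ in $S_\varepsilon$ bounds in $S_{4\varepsilon}$ whenever $[\mathrm{ev}_*\xi]=0$. This applies to a difference of Thom cycles. It also applies in degree $n-d+1$, since $H^{d-1}_c(N_\varepsilon)=0$. ∎

### 3.3 Splitting and concatenating paths

From now on $\varepsilon\le\varepsilon_*:=\varepsilon_0/(5C_0)$. Suppose that $\gamma\in\mathcal P$, that $2\varepsilon<\tau<T-2\varepsilon$, and that a detour in $S_\varepsilon$ has $\mathrm{ev}=\gamma(\tau)$. *Cutting* replaces $\gamma$ by two paths in $\mathcal P$: $\gamma|_{[0,\tau]}$ followed by $\sigma_1$, and $\sigma_2$ followed by $\gamma|_{[\tau,T]}$.

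With $\ell=\ell_1$, the first path is parametrized as
$$t\mapsto\begin{cases}\gamma(t),&0\le t\le\tau-\ell,\\ \gamma\big(\tau-\ell+\ell\mu(\tfrac{t-\tau+\ell}{\ell})\big),&\tau-\ell\le t\le\tau+\ell/2,\\ \sigma_1\big(\ell-\ell\mu(\tfrac{\tau+2\ell-t}{\ell})\big),&\tau+\ell/2\le t\le\tau+2\ell.\end{cases}$$
The second is given by the same rule with time reversed, using $\sigma_2$ and $\ell_2$. Up to a shift of time, the parametrization of $\gamma$ changes only within $\varepsilon/2$ of $\tau$. We need two facts.

- **(a)** Cutting adds at most $\varepsilon$ to the total length. If $\gamma$ is short, one piece is therefore short, since $\varepsilon_0+\varepsilon<2\varepsilon_0$.
- **(b)** If $\min(\tau,T-\tau)<4\varepsilon$, one piece is short, since $4C_0\varepsilon+\varepsilon/2<\varepsilon_0$.

### 3.4 Operations on de Rham chains

Let $x=[U,\varphi,\omega]\in C_p(\mathcal P^m)$, with $\varphi(u)=(\gamma^u_1,\dots,\gamma^u_m)$, and let $\xi=[V,\psi,\eta]\in C_q(S_\varepsilon)$. Put $r=q-n+1$. For $1\le k\le m$, consider the fiber product
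$$W=\{(u,\tau,v)\mid 2\varepsilon<\tau<T^u_k-2\varepsilon,\ \gamma_k^u(\tau)=\mathrm{ev}\,\psi(v)\}.$$
Locally $V$ is an oriented product $Q'\times V_0$, with $Q'$ open in $Q$. Then $W$ is locally an open subset of $U\times B$, where $B=\mathbb R\times V_0$ has dimension $r+|\eta|$. This orients $W$.

Let $\Phi\colon W\to\mathcal P^{m+1}$ cut the $k$-th path at $\tau$ using the detour $\psi(v)$. Choose a smooth function $\rho(T,\tau)$ equal to $0$ where $\min(\tau,T-\tau)\le10\varepsilon/3$ and to $1$ where $\min(\tau,T-\tau)\ge11\varepsilon/3$. Define
$$f_{k,\xi}x=(-1)^{(p+1-n)|\eta|}\,[W,\Phi,\rho(T^u_k,\tau)\,\omega\wedge\eta]\in C_{p+r}(\mathcal P^{m+1}).\tag{3.1}$$
This is a push-forward of a fiber product of de Rham chains, with its usual sign. It respects the defining relations because fiber integration commutes with base change. By (a), it descends to $A$.

Call a point in the domain of a plot of $\mathcal P^m$ *essential* if its image has no short entry. The essential points form a closed set, and **the class of a chain in $A$ depends only on its germ along this set**. Indeed, multiplying the form by a function equal to $1$ near this set changes the chain by a chain of $\Sigma_m^0$.

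By (b), $\rho=1$ near the essential points of $W$. So on $A$ the operator $f_{k,\xi}$ is independent of $\rho$, and it does not change when $\varepsilon\le\varepsilon_*$ is enlarged. By (a), the cutoffs can also be ignored in a composite of such operators.

Put $j=r+d-2$, and define an operator of degree $j$ on $A$ by
$$F_\xi x=\sum_{k=1}^m(-1)^{j(p+1)+n(j+1)+(m-k)d}\,f_{k,\xi}x.$$

**Proposition 3.3.** *For all chains $\xi,\xi'$ of $S_\varepsilon$, the operator $F_\xi$ is a graded derivation of $A$, and*
$$[\partial,F_\xi]=F_{\partial\xi},\qquad[F_\xi,F_{\xi'}]=0.$$

*Proof.* Let $y=[U',\varphi',\omega']\in C_{p'}(\mathcal P^{m'})$, and let $r',j',B',\eta'$ be the objects attached to $\xi'$. We claim that in $A$,
$$\partial f_{k,\xi}x=f_{k,\xi}\partial x+(-1)^{p+1-n}f_{k,\partial\xi}x,\tag{3.2}$$
$$f_{k,\xi}(x\times y)=(-1)^{rp'}f_{k,\xi}x\times y\quad(k\le m),\qquad f_{m+l,\xi}(x\times y)=x\times f_{l,\xi}y,\tag{3.3}$$
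$$f_{l+1,\xi'}f_{k,\xi}x=(-1)^{rr'}f_{k,\xi}f_{l,\xi'}x\qquad(k\le l).\tag{3.4}$$

Since $\rho$ can be ignored, (3.2) is the Leibniz rule for $d(\omega\wedge\eta)$. The second identity of (3.3) is immediate from (3.1). For the first, we move $B$ past $U'$, move $\eta$ past $\omega'$, and compare the prefactors. The resulting exponent of $-1$ is
$$(r+|\eta|)(p'+|\omega'|)+|\eta||\omega'|+(p'|\eta|+r|\omega'|)\equiv rp'\pmod2.$$

Both sides of (3.4) cut $\gamma_k$ at a time $\tau$ using $\xi$, and $\gamma_l$ at a time $\tau'$ using $\xi'$. We measure both times on the original paths. This changes the time of the second cut by a translation depending on the first cut, which preserves orientation. If $k<l$, the two families of tuples are the same.

If $k=l$, both domains contain the open set where
$$2\varepsilon<\tau,\qquad \tau+2\varepsilon<\tau'<T_k-2\varepsilon.$$
There the cuts alter disjoint time intervals, so the two families agree. At every other point of either domain we have $0<\tau'-\tau\le2\varepsilon$. The middle piece then has length at most $2C_0\varepsilon+\varepsilon<\varepsilon_0$, so the point is not essential.

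Thus the two sides of (3.4) agree up to sign. The sign is given by the preceding computation, with $(B',\eta',r')$ in place of $(U',\omega',p')$. This proves the claim.

It remains to insert the signs in $F_\xi$, using $j+r\equiv d\pmod 2$.

*Boundary.* Lowering $p$ by one changes the exponent in $F_\xi$ by $j$. Lowering $j$ by one changes it by $p+1+n$. So (3.2) gives $[\partial,F_\xi]=F_{\partial\xi}$.

*Product.* By (3.3), the exponents attached to $f_{k,\xi}x\times y$ in $F_\xi(x\star y)$ and in $F_\xi x\star y$ differ by $(j+r)p'+m'd+d|y|\equiv0$. Those attached to $x\times f_{l,\xi}y$ in $F_\xi(x\star y)$ and in $x\star F_\xi y$ differ by $jp+jmd\equiv j|x|$. Hence $F_\xi$ is a derivation.

*Commutation.* Identity (3.4), together with the same identity with $\xi,\xi'$ exchanged, matches the terms of $F_{\xi'}F_\xi x$ bijectively with those of $F_\xi F_{\xi'}x$. The exponents of matching terms differ by
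$$rr'+j'r+jr'+d\equiv(r+j)(r'+j')+jj'+d\equiv jj'.\qquad∎$$

## 4 Construction and invariance of $H^{\mathrm{string}}_*(Q,K)$

### 4.1 Definition of the chain complex

For a Thom cycle $\delta$ in $S_\varepsilon$, we have $j=-1$. Put
$$D_\delta x=\partial x+F_\delta x=\partial x+\sum_k(-1)^{|x|+1+kd}f_{k,\delta}x.$$
This is a derivation, and $D_\delta^2=F_{\partial\delta}+\frac12[F_\delta,F_\delta]=0$. For $a>0$, put
$$A^{<a}(\varepsilon)=\bigoplus_{m\ge0}C_{*-m(d-2)}(\Sigma_m^{a+m\varepsilon},\Sigma^0_m)\subset A.$$
These subspaces exhaust $A$, and $A^{<a}(\varepsilon)\star A^{<b}(\varepsilon)\subset A^{<a+b}(\varepsilon)$. By (a), they are preserved by $F_\xi$ for every chain $\xi$ of $S_\varepsilon$. Let $H^{<a}_*(\varepsilon,\delta)$ be the homology of $(A^{<a}(\varepsilon),D_\delta)$.

If $m\varepsilon\ge a$, then $a+m\varepsilon\le m\varepsilon_0$. A tuple of smaller total length has a short entry, so the $m$-th summand vanishes. Otherwise $a+m\varepsilon<2a$. Thus only finitely many summands occur, and
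$$A^{<a}(\varepsilon)\subset A^{<2a}(\varepsilon')\qquad\text{for all }\varepsilon,\varepsilon'\in(0,\varepsilon_*].\tag{4.1}$$

**Lemma 4.1.** *For $\theta\in C_{n-d+1}(S_\varepsilon)$, the operator $E_\theta=\exp F_\theta$ is an automorphism of the unital graded algebra $A$. It preserves each $A^{<a}(\varepsilon)$, and $E_\theta E_{\theta'}=E_{\theta+\theta'}$. Moreover, for Thom cycles $\delta,\delta'$ in $S_\varepsilon$:*

1. *if $\partial\theta=\delta'-\delta$, then $D_\delta E_\theta=E_\theta D_{\delta'}$;*
2. *if $\theta$ bounds in $S_\varepsilon$, then $E_\theta$ induces the identity on $H^{<a}_*(\varepsilon,\delta)$.*

*Proof.* The derivation $F_\theta$ has degree $0$ and raises $m$, so it is nilpotent on each $A^{<a}(\varepsilon)$. Its exponential is therefore an automorphism, and the addition rule follows from $[F_\theta,F_{\theta'}]=0$.

The operator $[D_\delta,F_\theta]=F_{\partial\theta}$ commutes with $F_\theta$. Hence
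$$[D_\delta,F_\theta^l]=lF_\theta^{l-1}F_{\partial\theta}.\tag{4.2}$$
Summing gives $D_\delta E_\theta=E_\theta(D_\delta+F_{\partial\theta})$, which proves (1). If $\theta=\partial\nu$, then $F_\theta=[D_\delta,F_\nu]$ is a chain map that vanishes on homology. This proves (2). ∎

Together with Lemma 3.2, this has the following consequence.

**Corollary 4.2.** *All Thom cycles $\delta$ in $S_{\varepsilon_*/4}$ give isomorphic differential graded algebras $(A,D_\delta)$. In particular, the isomorphism class does not depend on $\mu$.*

### 4.2 The limits $\varepsilon\to0$ and $a\to\infty$

Fix $\mu$. Let $\mathcal T$ be the set of pairs $(\varepsilon,\delta)$ with $\varepsilon\le\varepsilon_*$ and $\delta$ a Thom cycle in $S^\mu_{\varepsilon/16}$. For two such pairs with $\varepsilon'\le\varepsilon$, Lemma 3.2 provides a chain $\theta$ in $S^\mu_{\varepsilon/4}$ with $\partial\theta=\delta'-\delta$. By the same lemma, any two choices differ by a boundary in $S^\mu_\varepsilon$. By Lemma 4.1,
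$$(E_\theta)_*\colon H^{<a}_*(\varepsilon',\delta')\to H^{<a}_*(\varepsilon,\delta)\tag{4.3}$$
is independent of $\theta$.

By the addition rule, these maps form an inverse system. They respect products and commute with increasing $a$. So (1.1), taken over $\mathcal T$, defines a unital graded algebra $H^{\mathrm{string}}_*(Q,K)$. Section 4.3 checks that it is the algebra of [9].

**Proposition 4.3.** *For $(\varepsilon_1,\delta_1)\in\mathcal T$, projection from the inverse limit induces an isomorphism of unital graded algebras*
$$H^{\mathrm{string}}_*(Q,K)\to\varinjlim_aH^{<a}_*(\varepsilon_1,\delta_1)=H_*(A,D_{\delta_1}).$$

*Proof.* The map is unital and multiplicative by construction. Extend the given pair to a sequence $(\varepsilon_i,\delta_i)$ in $\mathcal T$ with $\varepsilon_i$ decreasing to $0$. This sequence is cofinal. Choose $\theta_i$ in $S^\mu_{\varepsilon_i/4}$ with $\partial\theta_i=\delta_{i+1}-\delta_i$, and put
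$$G_i=E_{\theta_1+\dots+\theta_{i-1}},\qquad B_i^a=G_i\big(A^{<a}(\varepsilon_i)\big).$$
The $B^a_i$ are subcomplexes of $(A,D_{\delta_1})$. The isomorphisms $G_i$ turn the maps (4.3) into those induced by the inclusions $B^a_{i+1}\subset B^a_i$. Since $G_i$ maps $A^{<a}(\varepsilon_1)$ onto itself, (4.1) gives
$$B_i^a\subset B_1^a\subset B_i^{2a}\qquad\text{for every }i.$$
We obtain maps
$$\varprojlim_iH_*(B_i^a)\to H_*(B_1^a)\to\varprojlim_iH_*(B_i^{2a})\to H_*(B_1^{2a}),$$
in which each composite of two consecutive arrows is the map that increases $a$ to $2a$. The first two arrows therefore become mutually inverse as $a\to\infty$. ∎

Theorem 1.2 follows from this proposition and Corollary 4.2.

### 4.3 Agreement with the original definition

The complexes and products of [9] are those of Section 4.1. There $a$ avoids a closed null set, and the inverse limit runs over all $(\varepsilon,\delta)$ with $\delta$ a Thom cycle in $S^\mu_\varepsilon$ and $\varepsilon$ below a bound depending on $a$. The pairs in $\mathcal T$ with small $\varepsilon$ are cofinal among these. So only the transition maps need to be compared. We recall their definition from [9, Sections 3.5 and 4.3].

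A *$[-1,1]$-modeled chain* of $X$ is given by a plot $U\to\mathbb R\times X$, submersive over $\mathbb R$, and a form on $U$. Both are of product type over $s\le-1$ and over $s\ge1$. The boundary is given by the formula of Section 2, and $e_\pm$ restricts a chain to $s=\pm1$. The operator $\bar f_{k,\bar\xi}$ is given by (3.1), with the fiber product taken over $\mathbb R\times Q$ and an extra sign $(-1)^{n+1}$. The differential $\bar D$ is formed from the $\bar f_{k,\bar\delta}$ with the same signs as $D_\delta$.

To compute a transition map of [9], one may use any modeled cycle $\bar\delta$ of $S^\mu_\varepsilon$ with $e_-\bar\delta=\delta'$ and $e_+\bar\delta=\delta$. The class of a cycle $x\in A^{<a}(\varepsilon')$ then goes to $[e_+\bar x]$, where $\bar x$ is a $\bar D$-cycle in the modeled version of $A^{<a}(\varepsilon)$ with $e_-\bar x=x$.

**Proposition 4.4.** *For pairs in $\mathcal T$, this transition map equals (4.3).*

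*Proof.* Let $y=[U,\varphi,\omega]$ be a chain of degree $p$, and let $\alpha$ be a form on $\mathbb R$ of product type outside $(-1,1)$. Write $y\cdot\alpha$ for the modeled chain with domain $U\times\mathbb R$ and form $\omega\wedge\alpha$. For such a function $h$, we have $e_\pm(y\cdot h)=h(\pm1)y$ and
$$\partial(y\cdot h)=\partial y\cdot h-y\cdot dh,\qquad\bar f_{k,\xi\cdot\alpha}(y\cdot h)=(-1)^{(p+1-n)|\alpha|}f_{k,\xi}y\cdot h\alpha.$$
In the last identity the fiber product is $(-1)^{n+1}W\times\mathbb R$, which cancels the extra sign.

Take $\theta$ as in (4.3), and a smooth function $\kappa$ equal to $0$ for $s\le-1$ and to $1$ for $s\ge1$. The cycle
$$\bar\delta=\delta'\cdot1-\partial(\theta\cdot\kappa)=\delta'\cdot1-\partial\theta\cdot\kappa+\theta\cdot d\kappa$$
has the required ends, and
$$\bar D(y\cdot h)=D_{\delta'}y\cdot h-F_{\partial\theta}y\cdot\kappa h+F_\theta y\cdot h\,d\kappa-y\cdot dh.$$
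For a $D_{\delta'}$-cycle $x$, apply this to the finite sum $\bar x=\sum_lF_\theta^lx\cdot\kappa^l/l!$. After summation over $l$, the first two terms cancel by (4.2) for $\delta'$, and the last two cancel directly. So $\bar D\bar x=0$, while $e_-\bar x=x$ and $e_+\bar x=E_\theta x$. ∎

### 4.4 Invariance

We now write $A(g,C_0,\varepsilon_0)$. Suppose that two sets of data satisfy
$$g'\ge g,\qquad C_0'\le C_0,\qquad\varepsilon_0'\le\varepsilon_0.$$
Paths, short paths, detours and Thom cycles for the primed data are then also such for the unprimed data. Inclusion gives a homomorphism of unital algebras
$$\iota\colon A(g',C_0',\varepsilon_0')\to A(g,C_0,\varepsilon_0).$$

We use Thom cycles $\delta$ in $S_\varepsilon$ for $g'$, with $\varepsilon\le\varepsilon_0'/(20C_0)$. The cutting formula does not involve the metric, so $\iota$ commutes with $D_\delta$ and with the isomorphisms $E_\theta$ relating different choices of $\delta$. Consequently, *whether $\iota$ is a quasi-isomorphism does not depend on $\delta$*.

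Let $O\subset Q$ be an open set containing the closed $\varepsilon_0$-neighborhood of $K$ for $g$. Let $A_O$ be the algebra built from paths in $O$. Cutting and the contraction of Lemma 3.1 keep paths in $O$, so the preceding paragraph also applies to $A_O$.

**Lemma 4.5.** *If $g'=g$, then $\iota\colon A_O(g,C_0',\varepsilon_0')\to A_O(g,C_0,\varepsilon_0)$ is a quasi-isomorphism.*

*Proof.* It suffices to treat the subcomplexes $A_O^{<a}(\varepsilon)$. Each has a finite filtration by the number $m$ of paths, and $F_\delta$ raises $m$. By the five lemma, it suffices to treat the $m$-th summand with the differential $\partial$. By (2.1), this summand is $C_*(X,X\cap\Sigma_m^0)$, where $X$ consists of the tuples in $O$ of total length less than $a+m\varepsilon$. We change one constant at a time.

*The constant $C_0$.* Slow all paths down uniformly, by a factor increasing from $1$ to $C_0/C_0'$. This homotopy preserves lengths and both speed bounds, and it ends among paths of speed at most $C_0'$. So the inclusion of pairs is a homotopy equivalence.

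*The constant $\varepsilon_0$.* For $0\le k\le m$, let $Y_k\subset X$ consist of the tuples in which some path has length less than $\varepsilon_0'$, or one of the first $k$ paths has length less than $\varepsilon_0$. Our map is the quotient map $C_*(X,Y_0)\to C_*(X,Y_m)$. It is thus enough to show that each $C_*(Y_k,Y_{k-1})$ is acyclic.

Put $Z=\{\operatorname{length}\gamma_k<\varepsilon_0\}\subset X$. Then $Y_k=Y_{k-1}\cup Z$, and (2.1) gives
$$C_*(Y_k,Y_{k-1})=C_*(Z,Z\cap Y_{k-1}).$$
Apply Lemma 3.1 to $\gamma_k$, leaving the other paths fixed. No length exceeds its initial value, so the homotopy preserves $Z$ and $Z\cap Y_{k-1}$. At its end $\gamma_k$ is constant, so the tuple lies in $Y_{k-1}$. Hence the identity of this complex is null-homotopic. ∎

**Proposition 4.6.** *The map $\iota$ is a quasi-isomorphism for every $g'\ge g$.*

*Proof.* Factor $\iota$ through $A(g,C_0',\varepsilon_0')$. By Lemma 4.5 with $O=Q$, we may assume that the constants are the same on both sides, and we omit them from the notation.

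Each chain, and each relation between chains, involves only a compact family of paths. Hence $A=\varinjlim A_O$ over relatively compact $O$, and it suffices to treat one such $O$.

Choose $\lambda\ge1$ with $\lambda^2g\ge g'$ on $O$. As observed above, we may take $\delta$ to be a Thom cycle for $\lambda^2g'$ in an arbitrarily thin tube. We then have chain maps
$$A_O(\lambda^2g')\to A_O(\lambda^2g)\to A_O(g')\to A_O(g).$$
The data $(g,C_0,\varepsilon_0)$ and $(\lambda^2g,\lambda C_0,\lambda\varepsilon_0)$ define the same paths and the same short paths, and likewise for $g'$. By Lemma 4.5, both composites of two consecutive arrows are therefore quasi-isomorphisms. So the middle arrow is both surjective and injective on homology. It follows that the last arrow is a quasi-isomorphism. ∎

*Proof of Theorem 1.1.* By Theorem 1.2, we may work with $H_*(A,D_\delta)$.

**Auxiliary data.** Corollary 4.2 gives the independence of $\delta$ and $\mu$. Given any two triples $(g,C_0,\varepsilon_0)$ and $(g',C_0',\varepsilon_0')$, the metric $g+g'$ is complete and dominates both metrics. For small $\varepsilon_0''$, Proposition 4.6 gives quasi-isomorphisms of unital differential graded algebras
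$$A(g,C_0,\varepsilon_0)\longleftarrow A(g+g',1,\varepsilon_0'')\longrightarrow A(g',C_0',\varepsilon_0').$$

**Orientation.** A change of orientation is a locally constant function $o\colon K\to\{\pm1\}$, which we extend over the tube. Multiplying the forms in $\delta$ by $o\circ\mathrm{ev}$ gives a Thom cycle $\delta^o$ for the new orientation. Multiplication by $\prod_ko(\gamma_k(T_k))$ is an algebra automorphism of $A$ that commutes with $\partial$. A cut creates exactly one new final point, which lies in the same component of the tube as the cutting point. So this automorphism intertwines $D_\delta$ and $D_{\delta^o}$.

**Isotopy.** An isotopy of the compact submanifold $K$ extends to an ambient isotopy of $Q$ [5, Chapter 8]. Its final diffeomorphism preserves the orientation of $Q$ and transports the auxiliary data, the Thom cycle and $(A,D_\delta)$ to the new submanifold. The independence of the auxiliary data completes the proof. ∎
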